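\documentclass[12pt, reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\tr}{\operatorname{tr}}
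\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\setlist[enumerate]{leftmargin=*}
\numberwithin{equation}{section}

\title[Negative second Chern-Ricci curvature]{Negative second Chern-Ricci curvature on blow-ups of compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact complex manifold of dimension $n\geq 2$. We prove that the blow-up of $M$ at any sufficiently dense finite set carries a Hermitian metric $\om$ whose second Chern-Ricci curvature satisfies
$$
\Theta^{(2)}(\om)<0.
$$
Thus this curvature condition puts no restriction on the bimeromorphic type. It does not force a manifold to be K\"ahler, projective or non-uniruled, and one manifold can carry metrics of both signs. We also give a numerical criterion for the existence of such a metric on a compact K\"ahler manifold. It applies, without any blow-up, to every projective manifold of general type.
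\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Chern curvature of a Hermitian metric $\om$ has a first Ricci form $\Theta^{(1)}(\om)$, which is the curvature of the anticanonical bundle, and a second Ricci form $\Theta^{(2)}(\om)$, which is the Hermitian-Yang-Mills tensor of the tangent bundle. They agree when $\om$ is K\"ahler. Background on their geometry can be found in \cite{Gau84, ST11, LY12, ACS20, BP23+}.

A compact complex manifold with $\Theta^{(1)}<0$ is projective and has ample canonical bundle. A compact K\"ahler manifold carrying a Hermitian metric with $\Theta^{(2)}>0$ is projective and rationally connected (\cite{Yang18}, see also \cite{CDP15}). In the negative direction, Yang \cite{Yang24+} obtained K\"ahlerian and projectivity criteria for a class of compact Hermitian manifolds with $\Theta^{(2)}\leq 0$. These results leave open whether the condition $\Theta^{(2)}<0$ by itself forces the manifold to be K\"ahler, projective or non-uniruled, or restricts its bimeromorphic type in any way.

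We show that it does not. Throughout the paper, manifolds are connected and have complex dimension $n\geq 2$. We write $\Bl_ZM$ for the blow-up of $M$ at a discrete set $Z$, and we call $Z$ \emph{$\delta$-dense in $U$} if every point of $U$ lies within distance $\delta$ of $Z$.

\begin{thm}\label{main theorem}
Let $(M,\om_g)$ be a compact Hermitian manifold and let $U\subset M$ be a non-empty open set. There exists $\delta=\delta(M,\om_g,U)>0$ such that, for every finite set $Z\subset M$ which is $\delta$-dense in $U$, the manifold $\Bl_ZM$ admits a Hermitian metric $\om$ with
\begin{equation}\label{main inequality}
\Theta^{(2)}(\om)<0.
\end{equation}
Moreover, for a suitable finite set $Z_0\subset U$, there is such a metric on $\Bl_{Z_0}M$ which is conformal to $\om_g$ on $M\setminus U$. If $\om_g$ is K\"ahler, this metric can be chosen globally conformal to a K\"ahler metric.
\end{thm}

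\begin{remark}\label{necessity remark}
Neither the blow-up nor the assumption $n\geq2$ can be removed.
\begin{enumerate}
\item By the Bochner technique (\cite{KW70}, \cite{LY12}), the inequality \eqref{main inequality} implies that the tangent bundle and its exterior powers have no non-zero holomorphic sections. This excludes $\PP^n$, complex tori, and the blow-ups of $\PP^2$ at nine or fewer points.
\item A compact Riemann surface has a metric satisfying \eqref{main inequality} only if its genus is at least two, and blowing up does not change it.
\end{enumerate}
\end{remark}

\noindent Two consequences are the following.

\begin{cor}\label{examples corollary}
In each dimension $n\geq 2$, the compact complex manifolds admitting a Hermitian metric with $\Theta^{(2)}<0$ include
\begin{enumerate}
\item rational projective manifolds;
\item K\"ahler manifolds with no non-constant meromorphic function;
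\item manifolds with first Betti number one, which are therefore not K\"ahler.
\end{enumerate}
For $n=3$, every finitely presented group is the fundamental group of such a manifold.
\end{cor}

\begin{cor}\label{both signs corollary}
In each dimension $n\geq2$ there is a rational projective manifold carrying two Hermitian metrics $\om_+$ and $\om_-$ with
$$
\Theta^{(2)}(\om_+)>0 \qquad\text{and}\qquad \Theta^{(2)}(\om_-)<0.
$$
There is also a compact non-K\"ahler manifold with this property.
\end{cor}

The proof of Theorem \ref{main theorem} rests on a numerical criterion. For a line bundle or a divisor $D$ we put $[D]=2\pi c_1(D)$, and we extend this notation linearly to $\R$-divisors.

\begin{thm}\label{criterion theorem}
Let $M$ be a compact K\"ahler manifold and let $\kappa$ be a K\"ahler class. Let $B$ and $R$ be effective $\R$-divisors, possibly zero, where $B$ has simple normal crossing support and all its coefficients are less than $1$. Suppose that
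\begin{equation}\label{criterion hypothesis}
[K_M]+[B]=\kappa+[R]
\qquad\text{and}\qquad
n\,[B]\cdot\kappa^{n-1}<\kappa^n.
\end{equation}
Then there exist a K\"ahler metric $\om\in\kappa$ and a function $f\in C^\infty(M,\R)$ such that $\Theta^{(2)}(e^f\om)<0$.
\end{thm}

\noindent The case $B=0$ gives:

\begin{cor}\label{general type corollary}
Every projective manifold of general type admits a conformally K\"ahler metric with negative second Chern-Ricci curvature.
\end{cor}

\begin{remark}
When $K_M$ is ample, Corollary \ref{general type corollary} is contained in the theorem of Aubin and Yau \cite{Aub78, Yau78}. Theorem \ref{main theorem} stands in contrast with the recent result of Qin and Tian \cite{QT26+} that negative Chern holomorphic sectional curvature forces $K_M$ to be ample. We do not determine which manifolds in a given bimeromorphic class admit metrics with $\Theta^{(2)}<0$.
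\end{remark}

\begin{remark}
If the metric used to take the trace and the metric on the bundle are independent, then the sign of the Hermitian-Yang-Mills tensor is governed by Harder-Narasimhan slopes \cite{LZZ21+}, and a positive tensor can even be prescribed once one exists \cite{WYY26+}. In \eqref{main inequality} the two metrics must coincide, so these existence theorems do not apply. We do use the conformal method of Gauduchon \cite{Gau77, Gau84}, in the form of an integral condition on an extreme eigenvalue. This condition also appears in \cite{LZZ21+, WYY26+}.
\end{remark}

\begin{remark}
The statement of Theorem \ref{main theorem} is analogous to the theorem of Taubes \cite{Tau92} on anti-self-dual metrics on connected sums. The idea of inserting many small copies of a compactly supported negative model is borrowed from Lohkamp's work on Riemannian Ricci curvature \cite{Loh94}. Our model is cut out of a periodic K\"ahler metric on a blow-up of $\C^n$. To find that metric we blow up many points on a divisor, a device familiar from the construction of singular rational surfaces with ample canonical class; see for instance \cite{Kol08}.
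\end{remark}

\section{A priori estimates}\label{estimates section}

Let $\om=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$ be a Hermitian metric. Its Chern curvature and its second Chern-Ricci form are
\begin{equation}\label{curvature definition}
R_{i\bar jk\bar\ell}=-\p_i\p_{\bar j}g_{k\bar\ell}+g^{p\bar q}\,\p_ig_{k\bar q}\,\p_{\bar j}g_{p\bar\ell},
\qquad
\Theta^{(2)}(\om)=\sqrt{-1}\,g^{i\bar j}R_{i\bar jk\bar\ell}\,dz^k\wedge d\bar z^\ell .
\end{equation}
If $\om$ is K\"ahler, then $\Theta^{(2)}(\om)=\Ric(\om)$. We denote by $\lambda_+(\om)$ and $\lambda_-(\om)$ the largest and the smallest eigenvalue of $\Theta^{(2)}(\om)$ with respect to $\om$. These are continuous functions. Whenever they have compact support, we set
\begin{equation}\label{I definition}
\cI_\pm(\om):=\int\lambda_\pm(\om)\,\om^n .
\end{equation}
For a constant $r>0$ one has
\begin{equation}\label{scaling}
\cI_\pm(r^2\om)=r^{2n-2}\,\cI_\pm(\om).
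\end{equation}
The metric $\om$ is called Gauduchon if $\p\bp\om^{n-1}=0$. On a compact complex manifold, every Hermitian metric is conformal to a Gauduchon metric \cite{Gau77}. We include the short proof of the following known fact.

\begin{lemma}\label{conformal lemma}
Let $\om$ be a Gauduchon metric on a compact complex manifold $M$.
\begin{enumerate}
\item Some metric conformal to $\om$ has $\Theta^{(2)}<0$ if and only if $\cI_+(\om)<0$.
\item Some metric conformal to $\om$ has $\Theta^{(2)}>0$ if and only if $\cI_-(\om)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Delta_\om f=\tr_\om(\ddb f)$. By \eqref{curvature definition},
\begin{equation}\label{conformal formula}
\Theta^{(2)}(e^f\om)=\Theta^{(2)}(\om)-(\Delta_\om f)\,\om .
\end{equation}
Hence $\Theta^{(2)}(e^f\om)<0$ if and only if $\Delta_\om f>\lambda_+(\om)$. The Gauduchon condition gives $\int_M\Delta_\om f\,\om^n=0$, so this inequality implies $\cI_+(\om)<0$.

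Conversely, suppose that $\cI_+(\om)<0$. Then there is a smooth function $h>\lambda_+(\om)$ with $\int_Mh\,\om^n=0$. The elliptic operator $\Delta_\om$ has index zero, and its kernel consists of the constants by the maximum principle. Its image is therefore the space of all smooth functions with integral zero, and we can solve $\Delta_\om f=h$. This proves (1), and the proof of (2) is the same.
\end{proof}

We now fix $M$, $\kappa$, $B$ and $R$ as in Theorem \ref{criterion theorem}, together with a K\"ahler metric $\om_0\in\kappa$. We put $V=\kappa^n$ and write
\begin{equation}
R-B=\sum_{j=1}^m a_jD_j,
\end{equation}
where the terms with $a_j>0$ list the components of $R$ and the terms with $a_j<0$ list those of $B$. A prime divisor may occur in both lists. Let $s_j$ be a section of $\cO(D_j)$ defining $D_j$. Choose a smooth Hermitian metric on $\cO(D_j)$ with $|s_j|^2\leq 1/2$, let $\theta_j\in[D_j]$ be its curvature form, and fix $A>0$ with
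\begin{equation}\label{A definition}
-A\om_0\leq\theta_j\leq A\om_0\qquad\text{for all } j.
\end{equation}
For $0<\eps<1/4$ we use the standard regularization
\begin{equation}
\psi_{j,\eps}:=\log\left(|s_j|^2+\eps\right),
\qquad
\eta_{j,\eps}:=\frac{\eps}{|s_j|^2+\eps},
\qquad
\theta_{j,\eps}:=\theta_j+\ddb\psi_{j,\eps}.
\end{equation}
Then
\begin{equation}\label{psi bounds}
\log|s_j|^2\leq\psi_{j,\eps}\leq0
\qquad\text{and}\qquad
0<\eta_{j,\eps}\leq1 .
\end{equation}
The function $y\mapsto\log(e^y+\eps)$ is convex, and $\ddb\log|s_j|^2=-\theta_j$ away from $D_j$. Therefore $\ddb\psi_{j,\eps}\geq-(1-\eta_{j,\eps})\theta_j$ away from $D_j$, and by continuity on all of $M$. Together with \eqref{A definition}, this yields
\begin{equation}\label{regularization inequalities}
\ddb\psi_{j,\eps}\geq-A\om_0
\qquad\text{and}\qquad
\theta_{j,\eps}+A\eta_{j,\eps}\om_0\geq0 .
\end{equation}

By the first condition in \eqref{criterion hypothesis} and the $\p\bp$-lemma, there is $F\in C^\infty(M,\R)$ such that
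\begin{equation}\label{F definition}
\Ric(\om_0)+\om_0+\sum_ja_j\theta_j=\ddb F .
\end{equation}
Set $G_\eps=F+\sum_ja_j\psi_{j,\eps}$. Since $G_\eps$ is smooth, the Aubin-Yau theorem \cite{Aub78, Yau78} provides a smooth solution $\phi_\eps$ of
\begin{equation}\label{MA equation}
\om_\eps^n=e^{\phi_\eps+G_\eps}\om_0^n,
\qquad
\om_\eps:=\om_0+\ddb\phi_\eps>0 .
\end{equation}
Applying $-\ddb\log$ to \eqref{MA equation} and using \eqref{F definition}, we find
\begin{equation}\label{Ricci equation}
\Ric(\om_\eps)=-\om_\eps-\sum_ja_j\theta_{j,\eps}.
\end{equation}
In the rest of this section, the constants $C,C_1,C_2,\dots$ depend on the data fixed above, but not on $\eps$.

\begin{lemma}\label{oscillation lemma}
There is a constant $C$ such that $\osc_M\phi_\eps\leq C$ for all $\eps\in(0,1/4)$.
\end{lemma}

\begin{proof}
By \eqref{psi bounds}, $\int_M|G_\eps|\,\om_0^n\leq C_1$. Integrating \eqref{MA equation} and applying Jensen's inequality, we obtain
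$$
1=\frac1V\int_Me^{\phi_\eps+G_\eps}\om_0^n\geq\exp\left(\frac1V\int_M(\phi_\eps+G_\eps)\,\om_0^n\right),
$$
and so $\int_M\phi_\eps\,\om_0^n\leq C_1$. Since $\Delta_{\om_0}\phi_\eps>-n$, Green's formula gives $\sup_M\phi_\eps\leq C_2$. Using \eqref{psi bounds} again,
\begin{equation}\label{density bound}
\frac{\om_\eps^n}{\om_0^n}\leq C_3\prod_{a_j<0}|s_j|^{2a_j}.
\end{equation}
Because $B$ has simple normal crossing support and coefficients less than $1$, the right-hand side belongs to $L^p(M,\om_0^n)$ for some $p>1$. The estimate of Ko\l odziej \cite{Kol98} states that the oscillation of a K\"ahler potential relative to $\om_0$ is bounded in terms of $(M,\om_0)$, $p$ and the $L^p$-norm of its Monge-Amp\`ere density. The lemma follows.
\end{proof}

The forms $\theta_{j,\eps}$ need not be semipositive near $D_j$. The next lemma shows that this defect is negligible when it is integrated against $\om_\eps^{n-1}$.

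\begin{lemma}\label{nonconcentration lemma}
For each $j$,
\begin{equation}\label{nonconcentration}
\lim_{\eps\to0}\int_M\eta_{j,\eps}\,\om_0\wedge\om_\eps^{n-1}=0 .
\end{equation}
\end{lemma}

\begin{proof}
We first prove an inequality of Chern-Levine-Nirenberg type. The form
$$
\Xi:=\om_0\wedge\sum_{k=0}^{n-2}\om_\eps^k\wedge\om_0^{n-2-k}
$$
is closed and positive, and $\om_0\wedge\om_\eps^{n-1}-\om_0^n=\ddb\phi_\eps\wedge\Xi$. By Stokes' theorem and the first inequality in \eqref{regularization inequalities},
\begin{align*}
\int_M(-\psi_{j,\eps})\left(\om_0\wedge\om_\eps^{n-1}-\om_0^n\right)
&=\int_M\Big(\sup_M\phi_\eps-\phi_\eps\Big)\,\ddb\psi_{j,\eps}\wedge\Xi\\
&\leq(\osc_M\phi_\eps)\int_M\left(\ddb\psi_{j,\eps}+A\om_0\right)\wedge\Xi\\
&=(n-1)AV\osc_M\phi_\eps .
\end{align*}
Hence \eqref{psi bounds} and Lemma \ref{oscillation lemma} give
\begin{equation}\label{CLN}
\int_M(-\psi_{j,\eps})\,\om_0\wedge\om_\eps^{n-1}\leq C_4 .
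\end{equation}

Put $\ell_\eps=-\log(2\sqrt\eps)>0$. At points where $|s_j|^2\geq\sqrt\eps$ we have $\eta_{j,\eps}\leq\sqrt\eps$. At all other points, $-\psi_{j,\eps}\geq\ell_\eps$ and $\eta_{j,\eps}\leq1$. Thus $\eta_{j,\eps}\leq\sqrt\eps-\psi_{j,\eps}/\ell_\eps$ on $M$, and \eqref{CLN} implies
$$
\int_M\eta_{j,\eps}\,\om_0\wedge\om_\eps^{n-1}\leq V\sqrt\eps+\frac{C_4}{\ell_\eps}.
$$
The right-hand side tends to zero with $\eps$.
\end{proof}

\begin{thm}\label{integral estimate theorem}
The K\"ahler metrics $\om_\eps\in\kappa$ satisfy
\begin{equation}\label{integral estimate}
\limsup_{\eps\to0}\,\cI_+(\om_\eps)\leq n\,[B]\cdot\kappa^{n-1}-\kappa^n<0 .
\end{equation}
\end{thm}

\begin{proof}
Define
\begin{equation}
\beta_\eps:=\sum_{a_j<0}|a_j|\left(\theta_{j,\eps}+A\eta_{j,\eps}\om_0\right)+A\sum_{a_j>0}a_j\,\eta_{j,\eps}\,\om_0 .
\end{equation}
The second inequality in \eqref{regularization inequalities} shows that $\beta_\eps\geq0$ and that $-\sum_ja_j\theta_{j,\eps}\leq\beta_\eps$. By \eqref{Ricci equation}, $\Ric(\om_\eps)\leq-\om_\eps+\beta_\eps$. The largest eigenvalue of a semipositive form is at most its trace, so
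\begin{equation}
\lambda_+(\om_\eps)\leq-1+\tr_{\om_\eps}\beta_\eps .
\end{equation}
Since $\theta_{j,\eps}$ represents $[D_j]$, integration gives
\begin{align*}
\cI_+(\om_\eps)&\leq-\kappa^n+n\int_M\beta_\eps\wedge\om_\eps^{n-1}\\
&=-\kappa^n+n\,[B]\cdot\kappa^{n-1}+nA\sum_j|a_j|\int_M\eta_{j,\eps}\,\om_0\wedge\om_\eps^{n-1}.
\end{align*}
Now \eqref{integral estimate} follows from Lemma \ref{nonconcentration lemma} and \eqref{criterion hypothesis}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion theorem} and Corollary \ref{general type corollary}]
For small $\eps$, the metric $\om_\eps$ is K\"ahler, hence Gauduchon, and $\cI_+(\om_\eps)<0$. Theorem \ref{criterion theorem} follows from Lemma \ref{conformal lemma}.

If $M$ is projective and $K_M$ is big, then by Kodaira's lemma \cite[Corollary~2.2.7]{Laz04} the class of $K_M$ is the sum of the classes of an ample $\mathbb Q$-divisor and an effective $\mathbb Q$-divisor. Hence \eqref{criterion hypothesis} holds with $B=0$.
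\end{proof}

\begin{example}\label{quartic example}
Let $M$ be the blow-up of $\PP^2$ at $17$ distinct points of a smooth quartic curve. Let $H$ be the pull-back of a line, let $E$ be the sum of the exceptional curves, and let $D\sim4H-E$ be the strict transform of the quartic. For rational $t\in(0,4/17)$, the divisor
$$
H-tE\sim_{\mathbb Q}tD+(1-4t)H
$$
has positive square. It has positive degree on $D$, on each exceptional curve, and on every other irreducible curve. It is therefore ample by the Nakai-Moishezon criterion. Take
$$
\kappa=\tfrac12[H-tE],\qquad B=\tfrac78D,\qquad R=\left(\tfrac18+\tfrac t2\right)E .
$$
Since $K_M\sim-3H+E$, the first condition in \eqref{criterion hypothesis} holds. The second one reads $\frac78(4-17t)<\frac14(1-17t^2)$, which is true when $t$ is close to $4/17$. So this rational surface has a metric with $\Theta^{(2)}<0$.
\end{example}

\section{The proof of Theorem \ref{main theorem}}

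We begin with a blow-up of an abelian variety. Its covering by a blow-up of $\C^n$ will supply a local model, which can then be inserted into any manifold.

\begin{lemma}\label{abelian lemma}
Let $T$ be an abelian variety of dimension $n$ with a very ample line bundle $L$. There exist a finite set $Z\subset T$ and a number $a>2$ with the following property. If $\sigma:Y=\Bl_ZT\to T$ is the blow-up and $E$ is its exceptional divisor, then the class $a[\sigma^*L]-[E]$ contains a K\"ahler metric $\om_Y$ with
$$
\cI_+(\om_Y)<0 .
$$
\end{lemma}

\begin{proof}
Put $d=c_1(L)^n$. By Bertini's theorem, we can choose a smooth divisor $D\in|L|$ and divisors $H_1,\dots,H_{n-1}\in|2L|$ such that these $n$ divisors meet transversally. Their intersection $Z$ consists of $2^{n-1}d$ points. The strict transform $D'=\sigma^*D-E$ of $D$ is smooth, and $K_Y\sim(n-1)E$.

Let $\mathcal J_Z$ be the ideal sheaf of $Z$. The sheaf $\mathcal J_Z\otimes L^2$ is generated by the sections defining the $H_i$, together with the products of the section defining $D$ and the sections of $L$. These sections embed $Y$ into the product of $T$ and a projective space, and the hyperplane bundle restricts to $\sigma^*L^2\otimes\cO(-E)$. It follows that
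$$
\alpha:=a[\sigma^*L]-[E]
$$
is a K\"ahler class for every $a>2$. Each exceptional component $E_p$ satisfies $(-E_p)^n=-1$, and $\sigma^*L$ is trivial on it. Hence
\begin{equation}\label{intersection numbers}
\alpha^n=(2\pi)^nd\left(a^n-2^{n-1}\right),
\qquad
[D']\cdot\alpha^{n-1}=(2\pi)^nd\left(a^{n-1}-2^{n-1}\right).
\end{equation}
Set
$$
\kappa=\frac{\alpha}{2a},\qquad B=\frac12D',\qquad R=\left(n-\frac32+\frac1{2a}\right)E .
$$
Then $R$ is effective and $[K_Y]+[B]=\kappa+[R]$. By \eqref{intersection numbers}, the inequality $n[B]\cdot\kappa^{n-1}<\kappa^n$ is equivalent to
$$
na\left(a^{n-1}-2^{n-1}\right)<a^n-2^{n-1}.
$$
As $a\to2$, the left-hand side tends to $0$ and the right-hand side tends to $2^{n-1}$. We fix $a>2$ for which the inequality holds. Theorem \ref{integral estimate theorem} gives a K\"ahler metric $\om\in\kappa$ with $\cI_+(\om)<0$, and by \eqref{scaling} we may take $\om_Y=2a\,\om$.
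\end{proof}

Let $\om_e=\sqrt{-1}\sum_idz^i\wedge d\bar z^i$ be the Euclidean metric on $\C^n$, and let $\mathbb B(p,r)$ be the open Euclidean ball with center $p$ and radius $r$. Pull-backs to blow-ups and to covering spaces will be omitted from the notation. We fix a smooth function $\chi:\C^n\to[0,1]$ which equals $1$ on $\mathbb B(0,1/2)$ and has compact support in $\mathbb B(0,1)$.

By a \emph{model} we mean a pair $(S,\hat\om)$, where $S\subset\C^n$ is finite and $\hat\om$ is a K\"ahler metric on $\Bl_S\C^n$ which equals $\om_e$ outside a compact set. The model is \emph{supported in} an open set $\Omega\subset\C^n$ if some compact subset of $\Omega$ contains $S$ and $\hat\om=\om_e$ outside that subset. The integrals $\cI_\pm(\hat\om)$ are finite. If we transport a model by $z\mapsto q+rz$ and multiply the metric by $r^2$, we obtain another model, called a \emph{copy at scale $r$}. By \eqref{scaling}, its integrals are $r^{2n-2}\cI_\pm(\hat\om)$.

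The simplest example is the usual K\"ahler metric on a one-point blow-up (see \cite[Chapter~1, Section~4]{GH78}). The form $\ddb(\chi\log|z|^2)$ extends smoothly from $\C^n\setminus\{0\}$ to $\Bl_{\{0\}}\C^n$, and
\begin{equation}\label{one point model}
\om_e+t\,\ddb\left(\chi\log|z|^2\right)
\end{equation}
is positive there for small $t>0$.

\begin{prop}\label{model proposition}
There exists a model $(S,\hat\om)$ with $\cI_+(\hat\om)<0$.
\end{prop}

\begin{proof}
Let $T=\C^n/\Gamma$, $L$, $Z$, $a$, $Y$ and $\om_Y$ be as in Lemma \ref{abelian lemma}. The class $a[L]$ contains a translation invariant K\"ahler form. After a linear change of coordinates, we may assume that this form is $\om_e$. Let $\tilde Z\subset\C^n$ be the preimage of $Z$, so that $Y$ is the quotient of $\Bl_{\tilde Z}\C^n$ by $\Gamma$.

Choose $\rho\in(0,1)$ such that the balls $\mathbb B(p,2\rho)$, $p\in\tilde Z$, are pairwise disjoint, and put $\chi_p(z)=\chi((z-p)/\rho)$. For a subset $S\subset\tilde Z$, define
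$$
u_S:=\sum_{p\in S}\chi_p\log|z-p|^2,
$$
and let $\xi_S$ be the smooth extension of $\ddb u_S$ from $\C^n\setminus S$ to $\Bl_S\C^n$. As in \eqref{one point model}, we can fix $t\in(0,1)$ such that $\om_e+t\xi_S$ is a K\"ahler metric for every $S$. We abbreviate
$$
u=u_{\tilde Z},\qquad\xi=\xi_{\tilde Z},\qquad\om_1=\om_e+t\xi .
$$
These are $\Gamma$-invariant. On $Y$, the function $e^u$ is the squared norm of a defining section of $E$ for a smooth metric on $\cO(E)$. Hence $\xi$ represents $-[E]$, and the $\p\bp$-lemma gives $\om_Y=\om_e+\xi+\ddb v$ for some $v\in C^\infty(Y,\R)$. The function $w:=(1-t)u+v$ is then $\Gamma$-invariant and smooth on $\C^n\setminus\tilde Z$, where it satisfies
\begin{equation}\label{w equation}
\om_Y-\om_1=\ddb w .
\end{equation}

We pass from $\om_Y$ to $\om_1$ by means of a cut-off function that is constant near each point of $\tilde Z$. Define
$$
\tau(z):=z-\sum_{p\in\tilde Z}\chi_p(z)(z-p).
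$$
The map $\tau(z)-z$ is smooth and $\Gamma$-invariant, $|\tau(z)-z|\leq\rho$, and $\tau\equiv p$ on $\mathbb B(p,\rho/2)$. Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$. For parameters $N,W\geq1$, set
\begin{equation}
s(z):=\zeta\left(\frac{|\tau(z)|-N}{W}\right).
\end{equation}
This function equals $1$ on $\mathbb B(0,N-\rho)$, vanishes outside $\mathbb B(0,N+W+\rho)$, and is constant on each ball $\mathbb B(p,\rho/2)$ with $p\in\tilde Z$. It is identically $1$ where $|\tau|<N$, and each derivative of positive order of $|\tau|$ is bounded on the set $\{|\tau|\geq1\}$. Therefore $s$ is smooth and
\begin{equation}\label{cutoff estimate}
|\nabla^ks|\leq\frac{C_1}{W},\qquad 1\leq k\leq4,
\end{equation}
where $C_1$ is independent of $N$ and $W$.

Let $S=\tilde Z\cap\mathbb B(0,N+W+3\rho)$. For $p\in\tilde Z\setminus S$ the function $s$ vanishes on $\mathbb B(p,\rho)$, so $sw$ extends by zero across $p$. On $\C^n\setminus S$ we define the closed form
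\begin{equation}\label{model definition}
\hat\om:=\om_e+t\xi_S+\ddb(sw).
\end{equation}
It equals $\om_e$ outside $\mathbb B(0,N+W+4\rho)$, and also on each ball $\mathbb B(p,\rho)$ with $p\in\tilde Z\setminus S$. On the open set
$$
\Omega:=\C^n\setminus\bigcup_{p\in\tilde Z\setminus S}\operatorname{supp}\chi_p
$$
we have $u_S=u$. By \eqref{w equation}, on $\Omega\setminus S$,
\begin{equation}\label{interpolation}
\hat\om=(1-s)\om_1+s\,\om_Y+\cE,
\qquad
\cE:=\sqrt{-1}\left(w\,\p\bp s+\p s\wedge\bp w+\p w\wedge\bp s\right).
\end{equation}
The form $\cE$ vanishes on the balls $\mathbb B(p,\rho/2)$, so $\hat\om$ extends smoothly to $\Bl_S\C^n$. Outside these balls, $w$ and each of its derivatives are bounded, by periodicity. Thus \eqref{cutoff estimate} gives
$$
\|\cE\|_{C^2(\om_1)}\leq\frac{C_2}{W},
$$
with $C_2$ independent of $N$ and $W$. Both $\om_1$ and $\om_Y$ are lifted from the compact manifold $Y$. We can therefore fix $W$ so large that, over $\Omega$,
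\begin{equation}\label{uniform geometry}
C_3^{-1}\om_1\leq\hat\om\leq C_3\,\om_1
\qquad\text{and}\qquad
\|\hat\om\|_{C^2(\om_1)}\leq C_3
\end{equation}
for a constant $C_3$ independent of $N$. In particular, $(S,\hat\om)$ is a model for every $N\geq1$.

It remains to estimate $\cI_+(\hat\om)$. Tile $\C^n$ by the $\Gamma$-translates of a fundamental parallelepiped. Exceptional divisors have measure zero, so $\cI_+(\hat\om)$ is the sum over all tiles $P$ of
$$
I_P:=\int_{P\setminus S}\lambda_+(\hat\om)\,\hat\om^n .
$$
By \eqref{uniform geometry}, and because $\hat\om$ is flat near every point outside $\Omega$, we have $|I_P|\leq C_4$ with $C_4$ independent of $N$ and $P$. There are three kinds of tiles.
\begin{enumerate}
\item If $P\subset\mathbb B(0,N-\rho)$, then $\hat\om=\om_Y$ over $P$, and $I_P=\cI_+(\om_Y)<0$. For large $N$ there are at least $cN^{2n}$ such tiles, where $c=c(\Gamma)>0$.
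\item If $P$ is disjoint from the closure of $\mathbb B(0,N+W+4\rho)$, then $I_P=0$.
\item The remaining tiles lie within a fixed distance of the sphere $\{|z|=N\}$. There are at most $C_5N^{2n-1}$ of them, where $C_5$ is independent of $N$.
\end{enumerate}
Consequently,
$$
\cI_+(\hat\om)\leq cN^{2n}\,\cI_+(\om_Y)+C_4C_5N^{2n-1},
$$
and the right-hand side is negative for large $N$.
\end{proof}

Suppose that a Gauduchon metric $\om$ on a compact manifold $M$ equals $\om_e$ on a coordinate domain $\Omega$, and let $(S,\hat\om)$ be a model supported in $\Omega$. Replacing $\om$ by $\hat\om$ over $\Omega$, we obtain a Hermitian metric $\om\#\hat\om$ on $\Bl_SM$. Since $\hat\om$ is K\"ahler, the new metric is Gauduchon, and it is K\"ahler if $\om$ is. Moreover,
\begin{equation}\label{additivity}
\cI_\pm(\om\#\hat\om)=\cI_\pm(\om)+\cI_\pm(\hat\om).
\end{equation}
Flat coordinate domains are provided by the next lemma.

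\begin{lemma}\label{flattening lemma}
Let $\om$ be a Gauduchon metric on a compact complex manifold $M$, let $U$ be a neighborhood of a point $p$, and let $\eps>0$. There is a Gauduchon metric $\om'$ on $M$ such that
\begin{enumerate}
\item $\om'=\om$ outside a compact subset of $U$;
\item $\om'=\om_e$ in suitable holomorphic coordinates near $p$;
\item $|\cI_\pm(\om')-\cI_\pm(\om)|<\eps$.
\end{enumerate}
If $\om$ is K\"ahler, then $\om'$ can be chosen K\"ahler.
\end{lemma}

\begin{proof}
Choose a coordinate ball in $U$, centered at $p$, with $\om=\om_e$ at the origin. On this ball the real $(n-1,n-1)$-form $\Phi:=\om^{n-1}-\om_e^{n-1}$ satisfies $\p\bp\Phi=0$ and $\Phi(0)=0$. We claim that
\begin{equation}\label{Aeppli potential}
\Phi=\bp\gamma+\p\overline\gamma
\end{equation}
for a smooth $(n-1,n-2)$-form $\gamma$ with $\gamma=O(|z|^2)$.

The $(n,n-1)$-form $\p\Phi$ is $\bp$-closed. By the Dolbeault lemma on the ball, $\p\Phi=\bp\beta$ for an $(n,n-2)$-form $\beta$. Since $\p\beta=0$ for degree reasons, the conjugate Dolbeault lemma gives $\beta=\p\gamma_1$. Then $\p(\Phi+\bp\gamma_1)=0$, so $\Phi+\bp\gamma_1=\p\gamma_2$ for an $(n-2,n-1)$-form $\gamma_2$. Taking real parts, we obtain \eqref{Aeppli potential} with $\gamma=\frac12(\overline\gamma_2-\gamma_1)$. If $\gamma_0$ is the first-order Taylor polynomial of $\gamma$ at the origin, then $\bp\gamma_0+\p\overline\gamma_0$ has constant coefficients and equals $\Phi(0)=0$. Replacing $\gamma$ by $\gamma-\gamma_0$ proves the claim.

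For small $r>0$, let $\chi_r(z)=\chi(z/r)$ and
$$
\Phi_r:=\bp(\chi_r\gamma)+\p(\chi_r\overline\gamma).
$$
This real form is $\p\bp$-closed, is supported in $\mathbb B(0,r)$, and equals $\Phi$ on $\mathbb B(0,r/2)$. Since $\gamma=O(|z|^2)$,
\begin{equation}\label{Phi estimate}
|\nabla^k\Phi_r|\leq Cr^{1-k},\qquad k=0,1,2,
\end{equation}
with $C$ independent of $r$. In particular, $\om^{n-1}-\Phi_r$ is positive for small $r$. At each point, taking the $(n-1)$-st power is a diffeomorphism from the positive $(1,1)$-forms onto the positive $(n-1,n-1)$-forms \cite{Mic82}. Hence there is a Hermitian metric $\om_r$ with
$$
\om_r^{n-1}=\om^{n-1}-\Phi_r .
$$
It is Gauduchon and satisfies (1) and (2). By \eqref{Phi estimate}, $\om_r$ is uniformly equivalent to $\om$, its first derivatives are uniformly bounded, and its second derivatives are $O(r^{-1})$. Thus $\lambda_\pm(\om_r)=O(r^{-1})$ on $\mathbb B(0,r)$, and
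$$
\cI_\pm(\om_r)-\cI_\pm(\om)=O(r^{2n-1}).
$$
This gives (3) with $\om'=\om_r$ for small $r$.

If $\om$ is K\"ahler, we write instead $\om-\om_e=\ddb h$ on the ball, with $h$ real. The second-order Taylor polynomial of $h$ at the origin is pluriharmonic, so we may assume that $h=O(|z|^3)$. The K\"ahler metric $\om_r=\om-\ddb(\chi_rh)$ then obeys the same estimates for small $r$.
\end{proof}

\begin{lemma}\label{stability lemma}
Let $M$ be a compact complex manifold.
\begin{enumerate}
\item If $M$ admits a Hermitian metric with $\Theta^{(2)}<0$, then so does its blow-up at any finite set. The same statement holds for $\Theta^{(2)}>0$.
\item Let $p_1,\dots,p_m$ be distinct points such that $\Bl_{\{p_1,\dots,p_m\}}M$ admits a Hermitian metric with $\Theta^{(2)}<0$. Then so does $\Bl_{\{q_1,\dots,q_m\}}M$ whenever each $q_i$ is sufficiently close to $p_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
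For (1) it suffices to blow up one point $p$. By Lemmas \ref{conformal lemma} and \ref{flattening lemma}, there is a Gauduchon metric $\om$ on $M$ which is Euclidean near $p$ and satisfies $\cI_+(\om)<0$. Let $\hat\om$ be the model \eqref{one point model}, and insert a copy of it at scale $r$, centered at $p$. By \eqref{additivity}, the resulting Gauduchon metric on $\Bl_{\{p\}}M$ has
$$
\cI_+=\cI_+(\om)+r^{2n-2}\,\cI_+(\hat\om).
$$
Since $n\geq2$, this is negative for small $r$, and Lemma \ref{conformal lemma} applies. For the positive sign, we use $\cI_-$ in place of $\cI_+$.

For (2), choose disjoint coordinate balls $\mathbb B(0,2)$ centered at the points $p_i$, and let $v_i$ be the coordinate vector of $q_i$. Define $\Psi_v(z)=z+\chi(z)v_i$ on the $i$-th ball, and let $\Psi_v$ be the identity elsewhere. For small $v=(v_1,\dots,v_m)$, this is a diffeomorphism of $M$, and it is a holomorphic translation on $\mathbb B(0,1/2)$ in each chart. It therefore lifts to a diffeomorphism
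$$
\Bl_{\{p_1,\dots,p_m\}}M\longrightarrow\Bl_{\{q_1,\dots,q_m\}}M .
$$
Let $J$ be the complex structure of the source, and let $J_v$ be the pull-back of the complex structure of the target. Then $J_v=J$ on a fixed neighborhood of the exceptional divisors, and $J_v\to J$ smoothly as $v\to0$.

Let $g$ be a $J$-Hermitian Riemannian metric with $\Theta^{(2)}<0$. The $J_v$-Hermitian metrics $g_v=\frac12\left(g+g(J_v\cdot,J_v\cdot)\right)$ converge smoothly to $g$. The Chern curvature depends continuously on the pair $(J_v,g_v)$ in the smooth topology, so $\Theta^{(2)}$ remains negative for small $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Let $\om$ be a Gauduchon metric conformal to $\om_g$, with $\om=\om_g$ if $\om_g$ is K\"ahler. By Lemma \ref{flattening lemma}, there is a Gauduchon metric $\om'$ which agrees with $\om$ outside $U$ and equals $\om_e$ on an open coordinate cube $Q\subset U$. If $\om_g$ is K\"ahler, we take $\om'$ to be K\"ahler. Let $\ell$ be the side length of $Q$.

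Let $(S,\hat\om)$ be the model given by Proposition \ref{model proposition}. After passing to a copy, we may assume that it is supported in the open unit cube of $\C^n=\R^{2n}$. For an integer $k\geq1$, divide $Q$ into $k^{2n}$ cubes of side length $\ell/k$, and insert into each of them a copy of the model at scale $\ell/k$. This produces a finite set $Z_k\subset Q$ and a Gauduchon metric $\om_k$ on $\Bl_{Z_k}M$. By \eqref{additivity},
\begin{equation}\label{packing}
\cI_+(\om_k)=\cI_+(\om')+k^{2n}\left(\frac\ell k\right)^{2n-2}\cI_+(\hat\om)
=\cI_+(\om')+k^2\ell^{2n-2}\,\cI_+(\hat\om).
\end{equation}
Since $\cI_+(\hat\om)<0$, we can fix $k$ with $\cI_+(\om_k)<0$. Put $Z_0=Z_k$. Lemma \ref{conformal lemma} gives a smooth function $f$ on $\Bl_{Z_0}M$ with
$$
\Theta^{(2)}(e^f\om_k)<0 .
$$
On $M\setminus U$ this metric is conformal to $\om_g$, and $\om_k$ is K\"ahler if $\om_g$ is. This proves the assertions about $Z_0$.

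Finally, write $Z_0=\{p_1,\dots,p_m\}$, and let $Z$ be a finite set which is $\delta$-dense in $U$. For each $i$ there is a point $q_i\in Z$ within distance $\delta$ of $p_i$. If $\delta$ is small enough, the points $q_i$ are distinct, and by Lemma \ref{stability lemma}(2) the manifold $\Bl_{\{q_1,\dots,q_m\}}M$ has a metric with $\Theta^{(2)}<0$. The manifold $\Bl_ZM$ is obtained from it by blowing up the remaining points of $Z$, so Lemma \ref{stability lemma}(1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{examples corollary} and \ref{both signs corollary}]
Blowing up points preserves projectivity, the K\"ahler property, the field of meromorphic functions and the fundamental group. For the three cases in Corollary \ref{examples corollary}, we apply Theorem \ref{main theorem} to $\PP^n$, to a complex torus without non-constant meromorphic functions, and to the Hopf manifold $(\C^n\setminus\{0\})/(z\sim2z)$. The last assertion of that corollary follows from the theorem of Taubes \cite{Tau92} that every finitely presented group is the fundamental group of a compact complex threefold.

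The Fubini-Study metric on $\PP^n$ has $\Theta^{(2)}>0$. By \eqref{conformal formula}, the metric $\om=|z|^{-2}\om_e$ on the Hopf manifold satisfies $\Theta^{(2)}(\om)=(n-1)\om>0$. The blow-up of either manifold at a sufficiently dense finite set carries a metric with $\Theta^{(2)}>0$ by Lemma \ref{stability lemma}(1), and a metric with $\Theta^{(2)}<0$ by Theorem \ref{main theorem}. This proves Corollary \ref{both signs corollary}.
\end{proof}

\begin{thebibliography}{WYY26+}

\bibitem[ACS20]{ACS20} D. Angella, S. Calamai and C. Spotti, Remarks on Chern-Einstein Hermitian metrics, \emph{Math. Z.} \textbf{295} (2020), 1707--1722.

\bibitem[Aub78]{Aub78} T. Aubin, \'Equations du type Monge-Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes, \emph{Bull. Sci. Math. (2)} \textbf{102} (1978), 63--95.

\bibitem[BP23+]{BP23+} K. Broder and A. Pulemotov, Hermitian metrics with vanishing second Chern Ricci curvature, arXiv:2309.10295.

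\bibitem[CDP15]{CDP15} F. Campana, J.-P. Demailly and T. Peternell, Rationally connected manifolds and semipositivity of the Ricci curvature, in \emph{Recent advances in algebraic geometry}, London Math. Soc. Lecture Note Ser. \textbf{417}, Cambridge Univ. Press, 2015, 71--91.

\bibitem[Gau77]{Gau77} P. Gauduchon, Le th\'eor\`eme de l'excentricit\'e nulle, \emph{C. R. Acad. Sci. Paris S\'er. A-B} \textbf{285} (1977), A387--A390.

\bibitem[Gau84]{Gau84} P. Gauduchon, La $1$-forme de torsion d'une vari\'et\'e hermitienne compacte, \emph{Math. Ann.} \textbf{267} (1984), 495--518.

\bibitem[GH78]{GH78} P. Griffiths and J. Harris, \emph{Principles of algebraic geometry}, Wiley, New York, 1978.

\bibitem[KW70]{KW70} S. Kobayashi and H. Wu, On holomorphic sections of certain hermitian vector bundles, \emph{Math. Ann.} \textbf{189} (1970), 1--4.

\bibitem[Kol08]{Kol08} J. Koll\'ar, Is there a topological Bogomolov-Miyaoka-Yau inequality?, \emph{Pure Appl. Math. Q.} \textbf{4} (2008), 203--236.

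\bibitem[Ko\l98]{Kol98} S. Ko\l odziej, The complex Monge-Amp\`ere equation, \emph{Acta Math.} \textbf{180} (1998), 69--117.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, Berlin, 2004.

\bibitem[LZZ21+]{LZZ21+} C. Li, C. Zhang and X. Zhang, Mean curvature positivity and rational connectedness, arXiv preprint, 2021.

\bibitem[LY12]{LY12} K. Liu and X. Yang, Geometry of Hermitian manifolds, \emph{Internat. J. Math.} \textbf{23} (2012), 1250055.

\bibitem[Loh94]{Loh94} J. Lohkamp, Metrics of negative Ricci curvature, \emph{Ann. of Math. (2)} \textbf{140} (1994), 655--683.

\bibitem[Mic82]{Mic82} M. L. Michelsohn, On the existence of special metrics in complex geometry, \emph{Acta Math.} \textbf{149} (1982), 261--295.

\bibitem[QT26+]{QT26+} X. Qin and Y. Tian, Hyperbolicity, canonical ampleness, and compact complex spaces of general type, arXiv:2611.41453.

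\bibitem[ST11]{ST11} J. Streets and G. Tian, Hermitian curvature flow, \emph{J. Eur. Math. Soc.} \textbf{13} (2011), 601--634.

\bibitem[Tau92]{Tau92} C. H. Taubes, The existence of anti-self-dual conformal structures, \emph{J. Differential Geom.} \textbf{36} (1992), 163--253.

\bibitem[WYY26+]{WYY26+} M. Wang, X. Yang and S.-T. Yau, Existence of Hermitian metrics with prescribed Hermitian-Yang-Mills tensors I, arXiv:2603.10611.

\bibitem[Yang18]{Yang18} X. Yang, RC-positivity, rational connectedness and Yau's conjecture, \emph{Camb. J. Math.} \textbf{6} (2018), 183--212.

\bibitem[Yang24+]{Yang24+} X. Yang, Manifolds with non-positive second Chern-Ricci curvature, arXiv:2407.05660.

\bibitem[Yau78]{Yau78} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation. I, \emph{Comm. Pure Appl. Math.} \textbf{31} (1978), 339--411.

\end{thebibliography}

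\end{document}
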